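# Viscosity ratio sets the onset of the dissipative two-stream instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an ideal fluid streams through a viscous one, a sound mode starts to grow at the velocity where the flow becomes energetically unstable. We show that this coincidence fails if both fluids are viscous. We compute the true critical velocity for two relativistic fluids in causal hydrodynamics, for a general equation of state without entrainment. It depends on the viscosities only through their ratio, tends to an energetic threshold for extreme ratios, and reaches the threshold of the ideal two-stream instability at exactly one ratio. The criterion is exact for long waves, and for all wavelengths under an explicit bound on the relaxation times. If only one fluid is dissipative, we prove that the number of growing modes equals the number of negative eigenvalues of the energy Hessian. This holds at every wavelength and in almost every direction, arbitrarily far from the onset, with entrainment and with frequency-dependent dissipation.

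## I. Introduction and conclusions

Interpenetrating fluids with independent velocities occur in neutron stars, in cold atomic mixtures, and in superfluids at nonzero temperature. Without dissipation, their counterflow has two critical velocities [2–4]. At the lower one a sound mode reverses its direction and acquires negative energy. At the higher one two modes merge and become complex.

Andersson and Schmitt [1] showed that viscosity in one of the fluids makes the reversed mode grow, so that the dynamical instability begins at the energetic threshold. Their analytic result holds at zero temperature, without entrainment, to second order in the wavenumber and to first order in the distance from the threshold. They explicitly left aside the case of two dissipative fluids.

Later work has clarified the thermodynamic origin of this effect, which goes back to Ref. [5]. Goutéraux, Mefford and Sottovia [6], and Areán *et al.* [7], treated superfluids at nonzero temperature with all first-order transport coefficients. They located the onset where an eigenvalue of the susceptibility matrix changes sign, and computed the attenuation of long collinear waves near this point. Goutéraux and Mefford [8] proved in general that a positive susceptibility matrix and the second law imply stability, by an argument that does not apply to an indefinite matrix. Related results exist for binary superfluids [9] and on the stability and causality of relativistic multifluids and superfluids [10–12]. The thermodynamic criteria all refer to a single frame, that of the component towards which dissipation drives the system.

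Our main result concerns two viscous fluids, for which there is no such frame. We obtain their critical velocity $v_*$, Eq. (20), for any strength of the coupling and allowing for all directions of propagation. Above $v_*$ there are growing modes of arbitrarily long wavelength. Below $v_*$ all long waves are damped, and all waves are damped if the relaxation times obey an explicit bound. Since $v_*$ depends on the ratio of the viscosities, no criterion based on the equation of state alone can reproduce it. The two critical velocities of the ideal system turn out to be the extremes of a single curve.

The effect is large at weak coupling. For the weakly coupled example of Ref. [1], giving the second fluid one percent of the kinematic viscosity of the first raises the threshold from $0.53$ to $0.74$ of the speed of light. In the non-relativistic limit we also find the exact band of unstable wavenumbers, including entrainment for waves along the flow.

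Our second result completes the picture for one dissipative fluid. We prove the converse of the stability statement of Ref. [8] for coupled two-fluid systems, together with an exact count of the growing modes, Eq. (15). The count is a version of the Kelvin–Tait–Chetaev theorem [13] and of the matrix inertia theorems [14], and it needs a coupling condition of Shizuta–Kawashima type [15]. We give a short proof that allows for memory effects. The step specific to two fluids is to show that the coupling condition holds in almost every direction, for any entrainment.

The analysis is linear and, as in Ref. [1], neglects friction between the fluids, which would make the counterflow time dependent. For two viscous relativistic fluids we work at zero temperature and without entrainment. Lifting these two restrictions remains open.

Thresholds that depend on a ratio of damping coefficients are known in mechanics as the Ziegler–Bottema paradox [16]. They also occur for the Kelvin–Helmholtz instability of an interface in the viscous potential flow approximation [17]. In rotating stars, viscosity and gravitational radiation can offset each other and postpone the secular instability [18]. Our result is the two-stream counterpart of that effect, and so it extends the stellar analogy drawn in Ref. [1]. To our knowledge, the threshold and its proof are new.

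## II. Single fluid

### A. Setup

We use the metric $(+,-,-,-)$ and fluctuations proportional to $e^{i(\omega t-\mathbf k\cdot\mathbf x)}$ with real $\mathbf k\neq0$. A mode grows if ${\rm Im}\,\omega<0$, that is, if $z\equiv i\omega$ has a positive real part.

Consider a zero-temperature fluid with four-velocity $u^\mu$, rest-frame density $n$, chemical potential $p$ and enthalpy density $w=pn$. In its rest frame the wave has frequency $\Omega=k_\mu u^\mu$ and wave vector $\mathbf K$, with $K^2=\Omega^2-\omega^2+k^2$.

First-order hydrodynamics has spurious instabilities in a moving fluid [19], and two viscous streams cannot both be at rest. We therefore use Israel–Stewart theory [20], in which the shear and bulk stresses relax on time scales $\tau_\eta,\tau_\zeta>0$. At linear order this replaces the viscosities $\eta>0$ and $\zeta\ge0$ by

$$
\hat\eta=\frac{\eta}{1+i\Omega\tau_\eta},\qquad \hat\zeta=\frac{\zeta}{1+i\Omega\tau_\zeta},\qquad \hat\nu\equiv\frac{4\hat\eta+3\hat\zeta}{3w}. \tag{1}
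$$

We call $\nu=\hat\nu(0)$ the kinematic viscosity. The continuity and Euler equations in the rest frame are

$$
\Omega\,\delta n=n\,\mathbf K\cdot\delta\mathbf u,\qquad
\mathcal T\,\delta\mathbf u+\Big(\hat\zeta+\frac{\hat\eta}{3}\Big)\mathbf K\,(\mathbf K\cdot\delta\mathbf u)=in\mathbf K\,\delta p, \tag{2}
$$

with $\mathcal T=i\Omega w+\hat\eta K^2$. Contracting the second equation with $\mathbf K$ gives

$$
(\Omega^2-i\Omega\hat\nu K^2)\frac{\delta n}{n}=K^2\frac{\delta p}{p}. \tag{3}
$$

With the squared sound speed $a^2=(n/p)\,\partial p/\partial n$, the sound modes are the zeros of

$$
f=a^2-\frac{\Omega^2}{K^2}+i\Omega\hat\nu ,
$$

and the shear modes are the zeros of $\mathcal T$. We assume that the fluid is causal,

$$
a^2+m^\infty\le1,\qquad m^\infty\equiv\frac{4\eta}{3w\tau_\eta}+\frac{\zeta}{w\tau_\zeta}. \tag{4}
$$

### B. Response to subluminal waves in a general frame

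The two-fluid calculation requires bounds on $f$ for real $\omega$ with $|\omega|<k$ and $\Omega\ne0$. Set $\kappa=\sqrt{k^2-\omega^2}$ and write $|\Omega|=\kappa\sinh\phi$, $K=\kappa\cosh\phi$. Then $\phi$ is the rapidity of the wave relative to the fluid. We define

$$
A(\phi)=a^2-\tanh^2\phi,\qquad Z=A(\phi)+i|\Omega|\,\hat\nu(|\Omega|), \tag{5}
$$

so that $f=Z$ for $\Omega>0$ and $f=\bar Z$ for $\Omega<0$.

Write $\hat\nu=\nu\sum_j\pi_j/(1+i\Omega\tau_j)$, with weights $\pi_j\geq0$ that sum to one, and let $\tau$ be the largest $\tau_j$. With $\epsilon_j=\Omega^2\tau_j^2/(1+\Omega^2\tau_j^2)$ and $\epsilon=\sum_j\pi_j\epsilon_j$ we have

$$
Z=A+m\epsilon+i\nu|\Omega|(1-\epsilon),\qquad
m\epsilon\equiv\nu\sum_j\frac{\pi_j\epsilon_j}{\tau_j}=\nu|\Omega|\sum_j\pi_j\sqrt{\epsilon_j(1-\epsilon_j)}. \tag{6}
$$

In particular,

$$
{\rm Re}\,Z>A,\qquad \frac{\nu|\Omega|}{1+\Omega^2\tau^2}\le{\rm Im}\,Z\le\nu|\Omega|. \tag{7}
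$$

The first expression for $m\epsilon$ shows that $m\ge\nu/\tau$. The second, with the Cauchy–Schwarz inequality, gives $m\epsilon\le\nu|\Omega|\sqrt{\epsilon(1-\epsilon)}$. Hence $({\rm Im}\,Z)^2\ge m^2\epsilon(1-\epsilon)$, and

$$
|Z|^2\ge(1-\epsilon)A^2+\epsilon(A+m)^2. \tag{8}
$$

The following consequence will control short waves. For any $\phi_*>0$ with $A_*\equiv A(\phi_*)>0$,

$$
\frac{\nu}{\tau}\ge\tanh^2\phi+\frac{a^2}{6}\quad\text{and}\quad{\rm Im}\,Z<\nu\kappa\sinh\phi_*\qquad\Longrightarrow\qquad|Z|\ge A_*. \tag{9}
$$

To prove it, put $t=\tanh\phi$ and $t_*=\tanh\phi_*$. If $t\le t_*$, then $|Z|>A\ge A_*$. Otherwise let $\bar t=\min(t,a)$, so that $\bar t>t_*$ and $A^2\ge(a^2-\bar t^2)^2$. The first hypothesis gives $A+m\ge7a^2/6$, and thus $(A+m)^2>4a^4/3$. The second gives $1-\epsilon<\sinh\phi_*/\sinh\phi<t_*/\bar t$. Therefore Eq. (8) implies

$$
|Z|^2\ge\frac{t_*}{\bar t}(a^2-\bar t^2)^2+\Big(1-\frac{t_*}{\bar t}\Big)\frac{4a^4}{3}.
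$$

The right-hand side is at least $A_*^2$ because, with $P=\bar t\,t_*$,

$$
\frac{\bar tA_*^2-t_*(a^2-\bar t^2)^2}{\bar t-t_*}=a^4+2a^2P-P(\bar t^2+P+t_*^2)\le a^4+2a^2P-3P^2\le\frac{4a^4}{3}.
$$

## III. Two fluids

### A. Setup

In the standard multifluid formalism [21], the equation of state is a Lorentz-invariant generalized pressure $\Psi$. It depends on the conjugate momenta $p_n^\mu=(\mu_n,\mathbf p_n)$, $n=1,2$. The currents $j_n^\mu=\partial\Psi/\partial p_{n\mu}\equiv(q_n,\mathbf j_n)$ have the form

$$
j_1^\mu=\mathcal B_1p_1^\mu+\mathcal Ap_2^\mu,\qquad j_2^\mu=\mathcal Ap_1^\mu+\mathcal B_2p_2^\mu, \tag{10}
$$

where $\mathcal A$ is the entrainment coefficient. Each fluid obeys

$$
\partial_\mu j_n^\mu=0,\qquad j_{n\mu}(\partial^\mu p_n^\nu-\partial^\nu p_n^\mu)+\partial_\mu T^{\mu\nu}_{n,\rm diss}=0, \tag{11}
$$

with a viscous stress built from the four-velocity $u_n^\mu\propto j_n^\mu$. We work in the frame where $\mathbf j_1=0$. Fluid 2 moves with speed $v=\tanh\chi$, at an angle $\theta$ to $\mathbf k$, and $\gamma=\cosh\chi$.

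Without entrainment, $\Psi$ depends only on the rest-frame chemical potentials $p_n=(p_{n\mu}p_n^\mu)^{1/2}$, and the rest-frame densities are $n_n=\partial\Psi/\partial p_n$. Each fluid then obeys Eq. (2), with $\delta p_n=\sum_mE_{nm}\delta n_m$, where $E$ is the inverse of the matrix $\Psi_{nm}=\partial^2\Psi/\partial p_n\partial p_m$. We assume that the mixture is stable at rest, $E>0$, and coupled, $E_{12}\neq0$. We define

$$
a_n^2=\frac{n_nE_{nn}}{p_n},\qquad g^2=\frac{n_1n_2E_{12}^2}{p_1p_2},\qquad c_1^2=a_1^2-\frac{g^2}{a_2^2},\qquad c_2^2=a_2^2-\frac{g^2}{a_1^2}, \tag{12}
$$

so that $0<g^2<a_1^2a_2^2$, and we take $a_n<1$. The $c_n$ are the speeds used in Ref. [1], whose mixed susceptibilities obey $\Delta_1\Delta_2c_1^2c_2^2=g^2/(a_1^2a_2^2)$.

### B. Counting the growing modes with one dissipative fluid

Let fluid 2 be ideal, and allow for entrainment. The energy density $\mathcal E=\sum_nq_n\mu_n-\Psi$ satisfies

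$$
d\mathcal E=\sum_n(\mu_n\,dq_n+\mathbf j_n\cdot d\mathbf p_n). \tag{13}
$$

The Euler equation of fluid 2, projected transverse to $\mathbf k$, reads $(\omega q_2-\mathbf k\cdot\mathbf j_2)\,\delta\mathbf p_{2\perp}=0$. Every growing mode thus has $\delta\mathbf p_{2\perp}=0$, whether or not fluid 2 is a superfluid. The remaining variables and their conjugates are

$$
X=(\delta q_1,\delta\mathbf p_1,\delta q_2,\delta p_{2\parallel}),\qquad Y=(\delta\mu_1,\delta\mathbf j_1,\delta\mu_2,\delta j_{2\parallel})=HX,
$$

where $H$ is the real symmetric $6\times6$ Hessian of $\mathcal E$ in these variables. Equations (11) become

$$
zX-ikJY+k^2B^T\sigma BY=0. \tag{14}
$$

Here $J$ is the symmetric matrix that exchanges $\delta\mu_n$ with $\delta j_{n\parallel}$ and annihilates $\delta\mathbf j_{1\perp}$. For viscosity alone, $BY=\delta\mathbf j_1$ and $\sigma=[\hat\eta+(\hat\zeta+\hat\eta/3)\hat{\mathbf k}\hat{\mathbf k}^T]/q_1^2$.

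We can allow much more general dissipation, and assume only the following:

- $B$ is real and independent of $z$, and $BY=0$ implies $\delta\mathbf j_1=0$.
- $\sigma(z,\mathbf k)$ is analytic for ${\rm Re}\,z>0$. For ${\rm Re}\,z\ge0$ it is continuous and bounded, with a positive definite Hermitian part.

This covers first-order and Israel–Stewart viscosity. It also covers a superfluid at nonzero temperature with nondegenerate first-order dissipation [6,7], where $j_1^\mu$ is the entropy current.

If $H\ge0$, no mode grows, as in Ref. [8]. Indeed, Eq. (14) gives ${\rm Re}\,z\;X^\dagger HX\le0$. For ${\rm Re}\,z>0$ this forces $Y=0$, and then $X=0$.

Now let $H$ be invertible, with $n_-(H)$ negative eigenvalues. We call a nonzero solution of Eq. (14) *dark* if $\omega$ is real and $BY=0$. For $0\le s\le1$ consider

$$
F_s(z)=zH^{-1}+(1-s)(k^2B^T\sigma B-ikJ)+s .
$$

The modes are the zeros of $\det F_0$. On the imaginary $z$ axis,

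$$
{\rm Re}\,Y^\dagger F_sY=(1-s)k^2\,{\rm Re}\,(BY)^\dagger\sigma BY+s|Y|^2 .
$$

So $F_s$ is invertible on this axis for $s>0$, and also for $s=0$ if there is no dark mode. Since $\sigma$ is bounded, $F_s$ is invertible for large $|z|$ in the right half plane, uniformly in $s$. By the argument principle, the number of zeros of $\det F_s$ in this half plane does not depend on $s$. At $s=1$ the zeros are minus the eigenvalues of $H$. In the absence of dark modes, the number of growing modes, counted with multiplicity, is therefore

$$
N(\mathbf k)=n_-(H)\qquad\text{for every }k>0. \tag{15}
$$

This argument works for any number of variables.

It remains to deal with dark modes. We use $(j_1^\mu,p_2^\mu)$ as local thermodynamic coordinates and define, at fixed $j_1^\mu$,

$$
C^\mu{}_\nu=\frac{\partial p_1^\mu}{\partial p_2^\nu},\qquad G^{\mu\nu}=\frac{\partial j_2^\mu}{\partial p_{2\nu}} .
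$$

The tensor $G$ is symmetric. We consider regular backgrounds, for which these coordinates exist and both $G$ and the upper left $5\times5$ block $H_0$ of $H$ are invertible. We call the fluids coupled if $C$ is not a multiple of the identity. (If it is, the sound waves of fluid 2 leave fluid 1 undisturbed.)

A dark mode has $\delta\mathbf j_1=0$ and solves the ideal equations. If $\omega=0$, then $JY=0$, and hence $Y=0$. If $\omega\ne0$, continuity gives $\delta j_1^\mu=0$, and the Euler equations give $\delta p_n^\mu=\psi_nk^\mu$. Here $\psi_2\neq0$, since otherwise all fluctuations vanish. Together with the continuity equation of fluid 2, this requires

$$
C^\mu{}_\nu k^\nu\propto k^\mu,\qquad G^{\mu\nu}k_\mu k_\nu=0 .
$$

For coupled fluids, the first condition confines $k^\mu$ to finitely many subspaces of dimension at most three. A quadratic form that vanishes on a hyperplane has rank at most two, so $G$ cannot vanish on one. The dark wave vectors thus lie in a cone of dimension at most two. Their directions $\hat{\mathbf k}$ form a set of measure zero on the sphere.

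To evaluate $n_-(H)$, note that $\mathbf j_1=0$ implies $\mathbf j_2=\mathcal B_s\mathbf p_2$, with $\mathcal B_s=\mathcal B_2-\mathcal A^2/\mathcal B_1$. This coefficient is an eigenvalue of $G^\mu{}_\nu$, for variations transverse to the flow, and is therefore nonzero. The Schur complement of $H_0$ in $H$ is $\partial j_{2\parallel}/\partial p_{2\parallel}$ at fixed $\mu_1$, $\mu_2$ and $\mathbf j_1=0$, namely

$$
\Sigma(\theta)=\mathcal B_s\sin^2\theta+\frac{\partial(\mathcal B_s|\mathbf p_2|)}{\partial|\mathbf p_2|}\cos^2\theta. \tag{16}
$$

It is nonzero for almost all $\theta$, and $n_-(H)$ equals $n_-(H_0)$, plus one if $\Sigma<0$. Consequently, *a regular counterflow of coupled fluids has no growing mode if and only if*

$$
H_0>0,\qquad\mathcal B_s>0,\qquad\frac{\partial(\mathcal B_s|\mathbf p_2|)}{\partial|\mathbf p_2|}\ge0. \tag{17}
$$

*Otherwise it is unstable at every wavelength, and Eq. (15) holds in almost every direction.* The last inequality in (17) is the one whose saturation was identified as the onset in Refs. [6,7].

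Without entrainment there are no exceptional directions. A dark mode would have $\delta n_1=\delta p_1=0$, and $E_{12}\ne0$ then gives $\delta n_2=\delta p_2=0$. It follows that $k_\mu u_2^\mu=0$ and, by continuity, $k_\mu k^\mu=0$, which is impossible.

Moreover, $H_0>0$ for all $v<1$ in this case. Its momentum block is $\mathcal B_1>0$ and decouples. The inverse of its density block is $\partial^2\Psi/\partial\mu_n\partial\mu_m$, which has first entry $\Psi_{11}>0$ and determinant $\gamma^2(1-v^2a_2^2)/\det E>0$. Finally,

$$
\Sigma=\mathcal B_2\left[1-(c_2^{-2}-1)\gamma^2v^2\cos^2\theta\right],
$$

which is negative precisely for

$$
v>v_{20}(\theta)=\frac{c_2}{\sqrt{\cos^2\theta+c_2^2\sin^2\theta}}. \tag{18}
$$

This is the critical velocity of Ref. [1]. We have shown that there is *exactly one* growing mode for every $k$ and every $v>v_{20}$, and none for $v\le v_{20}$, whatever the size of the viscosity.

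If $H>0$ at rest, a sufficiently small counterflow is stable for any entrainment. The $r$-mode analogue of Ref. [1], obtained there with a single Euler equation and a clamped chemical potential, therefore has no counterpart in the system (11).

### C. Critical velocity for two dissipative fluids

Now let both fluids be viscous and satisfy Eq. (4), and neglect entrainment. Applying Eq. (3) to each fluid gives two equations for $\delta n_1$ and $\delta n_2$, with determinant

$$
D=K_1^2K_2^2\,(f_1f_2-g^2). \tag{19}
$$

If both density fluctuations vanish, Eq. (2) reduces to $\mathcal T_n\delta\mathbf u_n=0$. Every mode is therefore a zero of $\mathcal T_1\mathcal T_2D$, a function that is analytic for ${\rm Im}\,\omega\le0$. Conversely, every zero of $D$ with $K_n^2\ne0$ gives a mode.

Consider the arc $\mathcal C$ defined by $A_1(\phi_1)A_2(\phi_2)=g^2$, with $A_n>0$ and $\phi_n\ge0$. It runs from $(0,{\rm artanh}\,c_2)$ to $({\rm artanh}\,c_1,0)$, with $\phi_1$ increasing and $\phi_2$ decreasing. Along it, the ratio of $\sinh\phi_1/A_1$ to $\sinh\phi_2/A_2$ increases strictly from $0$ to $\infty$. Writing $A_n^*=A_n(\phi_n^*)$, there is thus a unique solution of

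$$
\boxed{\;A_1^*A_2^*=g^2,\qquad\frac{\nu_1\sinh\phi_1^*}{A_1^*}=\frac{\nu_2\sinh\phi_2^*}{A_2^*},\qquad v_*\equiv\tanh\chi_*,\quad\chi_*\equiv\phi_1^*+\phi_2^*.\;} \tag{20}
$$

Let $\tau_n$ be the longest relaxation time of fluid $n$, and $\tau=\max(\tau_1,\tau_2)$. Our main result is the following.

*For $v>v_*$ there are growing modes at arbitrarily small $k$. For $v\le v_*$, all modes with wavenumber $k$ are damped, in every direction, if any one of these conditions holds:*

- **(a)** $(k\tau\sinh\chi)^2\le\chi_*/\chi-1$;
- **(b)** $\nu_n/\tau_n\ge v^2+a_n^2/6$ for $n=1,2$;
- **(c)** $v\le\min(c_1,c_2)$.

By (a), $v_*$ is always the exact long-wavelength threshold. If (b) holds at $v=v_*$, it is the exact threshold for the entire spectrum.

We shall use one geometric fact. With $a=\tanh\alpha$,

$$
\ln A(\phi)=\ln\sinh(\alpha-\phi)+\ln\sinh(\alpha+\phi)-2\ln\cosh\phi+{\rm const}
$$

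is strictly concave. Hence the region $\mathcal R$ where $A_n>0$ and $A_1A_2\ge g^2$ is strictly convex.

**No real frequencies for $v\le v_*$.** For real $\omega$ we have ${\rm Re}\,\mathcal T_n>0$ unless $K_n=0$, in which case $\mathcal T_n=i\Omega_nw_n\neq0$. So $\mathcal T_n$ has no real zeros. If $K_2=0$, both $\Omega_n$ are nonzero, and $D=-\Omega_2^2k^2f_1\ne0$. A real zero of $D$ therefore requires $f_1f_2=g^2$.

Since ${\rm Im}\,f_n$ has the sign of $\Omega_n$, the two $\Omega_n$ must either both vanish or have opposite signs. The first option gives $f_1f_2=a_1^2a_2^2>g^2$. In the second, $|\omega|<vk$, and after reversing $k^\mu$ if necessary we may take $\Omega_1>0>\Omega_2$. The Lorentz transformation between the two rest frames gives

$$
\sinh\phi_2=\sinh\chi\cos\theta\cosh\phi_1-\cosh\chi\sinh\phi_1\le\sinh(\chi-\phi_1). \tag{21}
$$

A real zero must thus satisfy

$$
Z_1\bar Z_2=g^2,\qquad\phi_n>0,\qquad\phi_1+\phi_2\le\chi .
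$$

Under (c), the triangle $\phi_n\ge0$, $\phi_1+\phi_2\le\chi$ has its vertices in $\mathcal R$, and so lies in $\mathcal R$. Then $|Z_1Z_2|>A_1A_2\ge g^2$, a contradiction.

For the other two conditions let $\rho=\chi/\chi_*\le1$. At least one fluid has $\phi_n\le\rho\phi_n^*$. The rest of the argument is symmetric in the fluids, so let it be fluid 1. By Eq. (7) and the convexity of $\sinh$, we have $|Z_1|>A_1^*$ and ${\rm Im}\,Z_1\le\rho\nu_1\kappa\sinh\phi_1^*$. Using $Z_2=g^2Z_1/|Z_1|^2$ and Eq. (20), we obtain

$$
|Z_2|<A_2^*,\qquad{\rm Im}\,Z_2<\rho\,\nu_2\kappa\sinh\phi_2^*. \tag{22}
$$

Under (b) this contradicts Eq. (9), because $\tanh\phi_2\le v$.

For (a), note that the first inequality in (22) implies $\phi_2>\phi_2^*$. The second, together with Eq. (7), then gives $1+\Omega_2^2\tau^2>1/\rho$. This contradicts (a), because $|\Omega_2|\le k\sinh\chi$.

**Stability for $v\le v_*$.** Fix $\mathbf k$ and the rest-frame properties of both fluids, and lower the relative speed continuously from $v$ to $0$. Each of (a)–(c) stays true, so no zero crosses the real axis.

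Nor can a zero escape to infinity. As $|\omega|\to\infty$ in the lower half plane, $K_n^2/\Omega_n^2\to v_n^2$, where $v_1=0$ and $v_2$ is the current speed. By Eq. (4),

$$
\frac{\mathcal T_n}{i\Omega_nw_n}\to1-\frac{v_n^2\,\eta_n}{w_n\tau_{\eta,n}}>0,\qquad\frac{D}{\Omega_1^2\Omega_2^2}\to1-v_2^2(a_2^2+m_2^\infty)>0,
$$

uniformly along the path. The number of growing modes is therefore the same as at $v=0$.

At $v=0$ and ${\rm Re}\,z>0$ we have ${\rm Re}\,\mathcal T_n>0$, while $(f_1f_2-g^2)/z^2$ is the determinant of

$$
\frac1z\begin{pmatrix}a_1^2&g\\ g&a_2^2\end{pmatrix}+\frac{z}{k^2}+\begin{pmatrix}\hat\nu_1&0\\0&\hat\nu_2\end{pmatrix}.
$$

This matrix has a positive definite Hermitian part and is thus invertible. Hence there are no growing modes.

**Instability for $v>v_*$.** Put $x=\omega/k=\tanh\phi_1$, and regard $\phi_2$ as the analytic function of $x$ and $\theta$ defined by the equality in (21). Since $\chi>\chi_*$, there is an angle $\theta_*\in(0,\pi/2)$ at which $x_*=\tanh\phi_1^*$ gives $\phi_2=\phi_2^*$. Near $(x_*,\theta_*)$ the dispersion relation reads

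$$
0=\ln\frac{f_1f_2}{g^2}=U+ikW+\mathcal O(k^2), \tag{23}
$$

where

$$
U=\ln\frac{A_1A_2}{g^2},\qquad W=\sqrt{1-x^2}\left(\frac{\nu_1\sinh\phi_1}{A_1}-\frac{\nu_2\sinh\phi_2}{A_2}\right).
$$

At $(x_*,\theta_*)$ we have $U=W=0$ and $\partial_\theta U>0$. There are two cases.

If $\partial_xU\ne0$ there, $U$ has a real root $x_0(\theta)$ with $dx_0/d\theta\ne0$. The implicit function theorem gives

$$
\omega=x_0k+i\Gamma k^2+\mathcal O(k^3),\qquad\Gamma=-W/\partial_xU .
$$

As $\theta$ passes through $\theta_*$, the point $(\phi_1,\phi_2)$ moves along $\mathcal C$ through $(\phi_1^*,\phi_2^*)$, and so $W$ changes sign. Hence $\Gamma<0$ on one side of $\theta_*$.

If $\partial_xU=0$, the roots of $U$ near $x_*$ behave as $(x-x_*)^\ell\simeq{\rm const}\times(\theta-\theta_*)$, with $\ell\ge2$ and a nonzero real constant. On at least one side of $\theta_*$ they include a pair of nonreal conjugate roots. The root with ${\rm Im}\,x<0$ persists for small $k$ by Hurwitz's theorem. This completes the proof.

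Let us discuss the result as a function of $r=\nu_2/\nu_1$.

- **The energetic thresholds are limiting cases.** We have $v_*\to c_2$ for $r\to0$, which is the result of Ref. [1],$^1$ and $v_*\to c_1$ for $r\to\infty$. Thus (c) is the largest range of speeds that is stable for all viscosities. For small $r$,
$$
v_*=c_2+r\,\frac{\sqrt{1-c_2^2}}{\Delta_1\Delta_2\,c_2^3}+\mathcal O(r^2). \tag{24}
$$

- **The ideal threshold is attained at exactly one ratio.** The arc $\mathcal C$ bounds a strictly convex region and meets both axes at right angles. Hence $v_*(r)$ rises to a single maximum and then falls. At the maximum, the line $\phi_1+\phi_2=\chi$ is tangent to $\mathcal C$. Its intersections with the boundary of $\mathcal R$ are ideal sound modes along the flow. The maximum is therefore the speed at which these two modes merge and become complex.

- **The weak-coupling limit is singular.** For $g\to0$ at fixed $r>0$, both $A_n^*$ tend to zero, and $v_*\to(c_1+c_2)/(1+c_1c_2)$. This is the relativistic form of the threshold $c_1+c_2$ known for ideal mixtures [22]. Taking $r\to0$ first gives $c_2$ instead. The weakly coupled example of Ref. [1] has $a_1^2\simeq0.3184$, $a_2^2\simeq0.2815$, $g^2\simeq6.63\times10^{-4}$ and $c_2\simeq0.53$. For $r=0.01$, Eq. (20) is solved by $\tanh\phi_1^*\simeq0.346$ and $\tanh\phi_2^*\simeq0.527$, so that $v_*\simeq0.74$. With one relaxation time per fluid, both (b) and causality hold there for $0.60\le\nu_n/\tau_n\le0.68$.

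- **A condition like (b) is needed for short waves.** Take $k\to\infty$ at fixed $z$ and $\cos\theta>0$. The dispersion relation tends to $(a_1^2+z\hat\nu_1)(a_2^2+m_2^\infty-t^2)=g^2$, where $t^2=\lim\Omega_2^2/K_2^2$ can take any value in $(0,v^2]$. If $t^2$ slightly exceeds $c_2^2+m_2^\infty$, there is a positive root $z$, which persists at large finite $k$. Stability at all wavelengths thus requires $m_2^\infty\ge v^2-c_2^2$.

$^1$ For $\nu_2=0$, $\theta=0$ and $v$ near $c_2$, Eq. (23) gives $\Gamma\simeq\frac{\nu_1}{2}\Delta_1\Delta_2c_2^4\,(1-v/c_2)/(1-c_2^2)^2$. The corresponding formula in Ref. [1] is printed without the square in the denominator, which does not affect its sign.

## IV. Non-relativistic limit

For two Navier–Stokes fluids no relaxation times are needed, and we can determine the whole unstable band. We can also include entrainment for waves along the flow.

Let $\mathcal L(\rho_n,j_n)$ be the Lagrangian density, as a function of the mass densities and the mass currents $j_n=\rho_nv_n$, with $d\mathcal L=\sum_n(P_n\,dj_n-\mu_n\,d\rho_n)$. The linearized equations are

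$$
\partial_t\delta\rho_n+\partial_\parallel\delta j_n=0,\qquad\partial_t\delta P_n+\partial_\parallel\delta\mu_n=\nu_n\partial_\parallel^2\delta v_n . \tag{25}
$$

Take $v_1=0$ and $v_2=V>0$, and put $x=\omega/k$. Then $\delta j_n=x\,\delta\rho_n$ and $\rho_n\delta v_n=(x-v_n)\delta\rho_n$. The dispersion relation becomes

$$
f_1f_2=M_{12}^2,\qquad f_n=M_{nn}+ik\nu_n(x-v_n), \tag{26}
$$

where

$$
M_{nm}(x)=-\sqrt{\rho_n\rho_m}\,(\partial_{\rho_n}+x\partial_{j_n})(\partial_{\rho_m}+x\partial_{j_m})\mathcal L .
$$

Without entrainment, $M_{nn}=a_n^2-(x-v_n)^2$ and $M_{12}^2=g^2$. In that case Eq. (26) holds in all directions, with $V=v\cos\theta$, and the shear modes decouple and are damped.

We assume that the inertia matrix $\partial^2\mathcal L/\partial j_n\partial j_m$ is positive definite and that $M_{nn}(v_n)>0$. Both assumptions hold without entrainment. Each $M_{nn}$ is then a concave quadratic in $x$. On the interval $(0,V)$, the function $M_{11}/x$ decreases from $+\infty$, and $M_{22}/(V-x)$ increases to $+\infty$, both with nonvanishing derivative. There is thus a unique $x_*\in(0,V)$ with

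$$
\frac{M_{11}(x_*)}{\nu_1x_*}=\frac{M_{22}(x_*)}{\nu_2(V-x_*)}\equiv\lambda . \tag{27}
$$

To count the growing modes, replace $M_{12}^2$ by $sM_{12}^2$ with $0\le s\le1$. The resulting quartic in $x$ has a nonzero leading coefficient for all these $s$. At $s=0$, the two roots $x-v_n$ of each $f_n$ have a negative product, and their sum has a positive imaginary part. All four modes are then damped.

A real root requires the imaginary parts of $f_1$ and $f_2$ to have opposite signs and their phases to cancel. This forces $x=x_*$ and

$$
s\,M_{12}(x_*)^2=\nu_1\nu_2\,x_*(V-x_*)(\lambda^2+k^2),
$$

which holds for at most one value of $s$. Let $h=\ln(f_1f_2/M_{12}^2)$. The monotonicity noted above gives ${\rm Im}\,h'(x_*)>0$. The root is therefore simple, and $dx/d\ln s=1/h'$ has a negative imaginary part. As $s$ increases through this value, exactly one mode starts to grow.

Setting $s=1$, we conclude that *Eq. (26) has exactly one growing mode if*

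$$
k^2<k_{\max}^2\equiv\frac{M_{12}(x_*)^2}{\nu_1\nu_2\,x_*(V-x_*)}-\lambda^2, \tag{28}
$$

*and none otherwise.*

Without entrainment, the band opens when $M_{11}M_{22}$, evaluated at $x_*$, falls to $g^2$. Together with Eq. (27), this is the small-velocity limit of Eq. (20). The threshold $v_*$ is therefore no artifact of the relativistic description of viscosity. For identical fluids, Eq. (28) reduces to

$$
k_{\max}=\frac{2}{\nu V}\sqrt{g^2-\Big(a^2-\frac{V^2}{4}\Big)^2}.
$$

The band (28) shrinks in inverse proportion to a common rescaling of the two viscosities. With a single viscous fluid, by contrast, Eq. (15) shows that the instability covers all wavelengths as soon as it sets in.
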